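\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{ytableau}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\NSym}{\mathbf{NSym}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\rib}{\mathbf{r}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\sk}{/\!\!/}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\NN}{\mathbb{Z}_{\geq 0}}

\begin{document}
\title[Two-sided Murnaghan-Nakayama rules]{Two-Sided Murnaghan-Nakayama Rules For Noncommutative Schur Functions}
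\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tewari's Murnaghan-Nakayama rule multiplies a noncommutative Schur function on the left by the noncommutative power sum $\Psi_n$. We give cancellation-free rules for multiplication on both sides, with a parameter $q$, by each member of a family of $n-1$ lifts of the power sum $p_n$ that includes $\Psi_n$ and its mirror image. At $q=1$ all nonzero coefficients are $\pm1$. The left rule is a sum over noncommutative broken border strips, and the right rule is governed by a first-fit packing of one composition into another. We also show that our family spans the space of all elements of degree $n$ that obey a border strip rule on the left. The proofs combine the two noncommutative Pieri rules with Demazure operators.
\end{abstract}
\maketitle

\section{Introduction}
The rule of Murnaghan and Nakayama \cite{Mur,Nak} expands $p_n s_\lambda$ as a signed sum of Schur functions indexed by border strips. Its Hecke algebra deformation \cite{Ram} (see also \cite{Kon}) reads
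\begin{equation}\label{eq:classical}
\Big(\sum_{k=0}^{n-1}(-q)^k s_{(n-k,1^k)}\Big)\, s_\lambda=\sum_\mu(-q)^{ht(\mu/\lambda)}(1-q)^{cc(\mu/\lambda)-1}s_\mu .
\end{equation}
Here $\mu/\lambda$ has $n$ boxes and no $2\times2$ square, $cc$ counts its connected components, and $ht$ is the number of rows it occupies minus $cc$. The original rule is the case $q=1$.

Tewari \cite{T1} lifted the case $q=1$ to the noncommutative Schur functions $\s_\alpha$ of \cite{BLvW}, by expanding $\Psi_n\s_\alpha$, where $\Psi_n$ is the noncommutative power sum of the first kind. Jing and Liu \cite{JL} recently derived a skew version of his rule. In a noncommutative algebra, however, there is a second product $\s_\alpha\Psi_n$, and $\Psi_n$ is only one of many lifts of $p_n$. This article addresses both points. For $0\le a\le\infty$ put
\begin{equation}\label{eq:family}
\Psi_{n,a}(q)=\sum_{k=0}^{n-1}(-q)^k\,\s_{\eta(a,k)},\qquad
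\eta(a,k)=\big(1^{\min(a,k)},\,n-k,\,1^{k-\min(a,k)}\big).
\end{equation}
Every $\Psi_{n,a}(1)$ lifts $p_n$. For $a\geq n-2$ it equals $\Psi_n$, and for $a=0$ it is the mirror image of $\Psi_n$. Our main results are the expansions
\begin{align}
\Psi_{n,a}(q)\cdot\s_\alpha&=\sum_\beta(-q)^{ht(\beta\sk\alpha)}(1-q)^{cc(\beta\sk\alpha)-1}\,\s_\beta,\label{eq:introleft}\\
\s_\alpha\cdot\Psi_{n,a}(q)&=\sum_\beta(-q)^{k_0}\big(1-q+\cdots+(-q)^{r-1}\big)\,\s_\beta.\label{eq:introright}
\end{align}
In \eqref{eq:introleft}, $\beta\sk\alpha$ runs over certain noncommutative broken border strips, and the case $a=\infty$, $q=1$ is Tewari's theorem. In \eqref{eq:introright}, the integers $k_0$ and $r$ are read off directly from $\alpha$ and $\beta$. In particular, the product $\s_\alpha\Psi_n$ has all of its nonzero coefficients equal to $\pm1$, although its terms are not confined to connected shapes. We know of no earlier cancellation-free rule for this product. We further prove that the $\Psi_{n,a}(1)$ span all elements of degree $n$ with a border strip rule on the left, and deduce that the power sum of the second kind has such a rule only when $n\le4$.

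Our starting points are the Pieri rules of \cite{BLvW,T2}. The case $a=\infty$ of \eqref{eq:introleft} is obtained by keeping track of $q$ in the hookword method of \cite{T1}, which in turn follows Fomin and Greene \cite{FG}. Murnaghan-Nakayama rules are also known for immaculate functions \cite{BBSSZ}, for $P$-partitions \cite{LW}, and for generalized Demazure atoms \cite{LR}. The last of these is closely related to the case $a=0$, $q=1$ of \eqref{eq:introleft}, through the polynomial model of Section \ref{sec:keys}.

Sections \ref{sec:poly} and \ref{sec:nsym} collect the background. In Section \ref{sec:keys} we reduce multiplication by an arbitrary hook to multiplication by $\s_{(1^k,n-k)}$. The left rule is Theorem \ref{thm:left} in Section \ref{sec:left}, and the right rule is Theorem \ref{thm:right} in Section \ref{sec:right}. Section \ref{sec:cons} contains the converse, Theorem \ref{thm:converse}, together with Young and skew versions of the rules.

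\section{Background on compositions and key polynomials}\label{sec:poly}
\subsection{Compositions}
A \emph{weak composition} $v$ is a finite list of nonnegative integers, and a \emph{composition} is one with no zeros. We write $|v|$ for its sum, $l(v)$ for its length, $\bar v$ for its reversal, $v^+$ for the composition left after deleting zeros, and $\widetilde v$ for the partition with the same nonzero parts. The number of parts equal to $j$ is $\mult_j(v)$. The diagram of $v$ has $v_i$ left-justified boxes in row $i$, with row $1$ at the top. A \emph{hook} is a composition with at most one part greater than $1$.

\subsection{Key polynomials and Demazure atoms}
Let $s_i$ exchange the variables $y_i$ and $y_{i+1}$, and let $\pi_if=(y_if-y_{i+1}s_if)/(y_i-y_{i+1})$. For $v\in\NN^N$, the \emph{key polynomial} $\kappa_v$ and the \emph{Demazure atom} $\mathcal A_v$ both equal $y^v$ if $v$ is weakly decreasing. They are determined in general by $\kappa_{s_iv}=\pi_i\kappa_v$ and $\mathcal A_{s_iv}=(\pi_i-1)\mathcal A_v$ for $v_i>v_{i+1}$. Each family is a basis of $\mathbb Q[y_1,\ldots,y_N]$, and appending zeros to $v$ does not change $\kappa_v$. We use the following standard facts \cite{Koh,RS}.
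\begin{enumerate}
\item[(K1)] We have $\pi_i\kappa_v=\kappa_{v'}$, where $v'$ is $v$ with $v_i,v_{i+1}$ put in weakly increasing order. The fixed points of $\pi_i$ are the polynomials symmetric in $y_i,y_{i+1}$, and $\pi_i$ commutes with multiplication by them. Also $\pi_ih_m(y_1,\ldots,y_i)=h_m(y_1,\ldots,y_{i+1})$.
\item[(K2)] (Kohnert's rule.) The polynomial $\kappa_v$ is the generating function, by row sizes, of the diagrams reachable from that of $v$ by the following moves: the rightmost box of a row is moved to the nearest empty position above it in its column.
\end{enumerate}

\begin{Lemma}\label{lem:span}
Let $0\le l\le N$.
\begin{enumerate}
\item The $\kappa_v$ with $v_1,\ldots,v_l\ge1$ form a basis of the multiples of $y_1\cdots y_l$.
\item The $\kappa_v$ with $v_{l+1},\ldots,v_N\le1$ form a basis of the polynomials of degree at most $1$ in each of $y_{l+1},\ldots,y_N$.
\end{enumerate}
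\end{Lemma}
\begin{proof}
In the first case, the first column boxes of rows $1,\ldots,l$ can never move. In the second, the rows below row $l$ never hold a box outside the first column. So in each case these keys lie in the stated space. By (K2), $\kappa_v$ is $y^v$ plus lexicographically larger monomials, and the claims follow by triangularity.
\end{proof}

We also need Lascoux's nonsymmetric Cauchy identity \cite{Las}, \cite[Theorem 6]{FL}:
\begin{equation}\label{eq:cauchy}
\prod_{i+j\le N+1}\frac1{1-x_iy_j}=\sum_{v\in\NN^N}\mathcal A_v(x)\,\kappa_{\bar v}(y).
\end{equation}

\section{Background on noncommutative symmetric functions}\label{sec:nsym}
\subsection{Noncommutative Schur functions}
The algebra $\NSym$ of \cite{GKLLRT} is freely generated over $\mathbb Q$ by $\h_1,\h_2,\ldots$, with $\h_n$ of degree $n$ and $\h_0=1$. The products $\h_\alpha=\h_{\alpha_1}\h_{\alpha_2}\cdots$ are dual to the monomial quasisymmetric functions $M_\alpha$. The \emph{noncommutative Schur functions} $\s_\alpha$ are dual to the quasisymmetric Schur functions $\mathcal S_\alpha$ \cite{BLvW}, and the latter are sums of atoms \cite{HLMvW,Mas}. Thus, in variables $x_1,\ldots,x_N$,
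\begin{equation}\label{eq:duality}
\sum_\alpha\mathcal S_\alpha(x)\,\s_\alpha=\sum_\alpha M_\alpha(x)\,\h_\alpha,\qquad
\mathcal S_\alpha(x)=\sum_{v\in\NN^N,\ v^+=\alpha}\mathcal A_v(x).
\end{equation}
We have $\s_{(n)}=\h_n$, and we put $\e_n=\s_{(1^n)}$. The homomorphism $\h_n\mapsto h_n$ sends $\s_\alpha$ to $s_{\widetilde\alpha}$, so it sends $\Psi_{n,a}(1)$ to $p_n$. Writing $\rib_\alpha$ for the ribbon basis, the power sums of the first and second kind are \cite{GKLLRT}
\[
\Psi_n=\sum_{k=0}^{n-1}(-1)^k\rib_{(1^k,n-k)},\qquad
\Phi_n=\sum_{|\gamma|=n}(-1)^{l(\gamma)-1}\binom{n-1}{l(\gamma)-1}^{-1}\rib_\gamma .
\]

\subsection{Operators on compositions}
Three families of operators are needed. Each returns $0$ if the part it requires is missing.
\begin{itemize}
\item The operator $\ft_1$ prepends a part $1$. For $j\geq2$, $\ft_j$ adds a box to the topmost row of length $j-1$.
\item The operator $\fd_j$ removes a box from the bottommost row of length $j$.
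\item The operator $\fu_j$ applies $\fd_{j-1},\fd_{j-2},\ldots,\fd_1$ in this order and then appends a part $j$.
\end{itemize}
We identify a weak composition $v$ with $\s_{v^+}$ in linear expansions. A word $j_1\cdots j_n$ acts by $\ft_{j_n}\cdots\ft_{j_1}$ or by $\fu_{j_n}\cdots\fu_{j_1}$, so that \emph{the first letter acts first}. Its \emph{content} records how often each letter occurs, and its \emph{support} is the set of its letters.

\begin{Theorem}[Pieri rules {\cite[Corollary 3.8]{BLvW}, \cite[Theorem 9.3]{T2}}; see also \cite{TvW}]
We have
\begin{align*}
\h_n\s_\alpha&=\sum_{j_1<\cdots<j_n}\ft_{j_n}\cdots\ft_{j_1}(\alpha),&
\e_n\s_\alpha&=\sum_{j_1\ge\cdots\ge j_n}\ft_{j_n}\cdots\ft_{j_1}(\alpha),\\
\s_\alpha\h_n&=\sum_{j_1<\cdots<j_n}\fu_{j_n}\cdots\fu_{j_1}(\alpha),&
\s_\alpha\e_n&=\sum_{j_1\ge\cdots\ge j_n}\fu_{j_n}\cdots\fu_{j_1}(\alpha).
\end{align*}
\end{Theorem}

\subsection{Hookwords}
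For $k,m\ge1$, the left Pieri rules give
\begin{equation}\label{eq:eh}
\e_k\h_m=\s_{(1^k,m)}+\s_{(1^{k-1},m+1)},\qquad \h_m\e_k=\s_{(m,1^k)}+\s_{(m+1,1^{k-1})}.
\end{equation}
Ribbons obey the same recursions \cite[Proposition 3.13]{GKLLRT}. Hence $\s_{(1^k,m)}=\rib_{(1^k,m)}$ and $\s_{(m,1^k)}=\rib_{(m,1^k)}$, and in particular $\Psi_{n,\infty}(1)=\Psi_n$. The first half of the next lemma is due to Tewari \cite{T1}.

\begin{Lemma}\label{lem:words}
For $0\le k\le n-1$,
\begin{align}
\s_{(1^k,n-k)}\,\s_\alpha&=\sum_{j_1<\cdots<j_{n-k}\ge\cdots\ge j_n}\ft_{j_n}\cdots\ft_{j_1}(\alpha),\label{eq:peak}\\
\s_\alpha\,\s_{(1^k,n-k)}&=\sum_{j_1\ge\cdots\ge j_{k+1}<\cdots<j_n}\fu_{j_n}\cdots\fu_{j_1}(\alpha).\label{eq:valley}
\end{align}
\end{Lemma}
\begin{proof}
For $k=0$ these are Pieri rules. For $k\ge1$, expand $\e_k\h_{n-k}\s_\alpha$ and $\s_\alpha\e_k\h_{n-k}$ by the Pieri rules. Each resulting word is a concatenation of two monotone words. Comparing the two letters at the junction splits the sum into the claimed sums for $k$ and for $k-1$. Now use \eqref{eq:eh} and induction.
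\end{proof}

\section{Multiplication by hooks in terms of key polynomials}\label{sec:keys}
Define a linear map $\Theta:\mathbb Q[y_1,y_2,\ldots]\to\NSym$ by $\Theta(\kappa_v)=\s_{\bar v^+}$. To study it we use the flagged homogeneous polynomials $\fh_g=\prod_jh_{g_j}(y_1,\ldots,y_j)$, whose connection with \eqref{eq:cauchy} is developed by Ehrhard \cite{Ehr}.

\begin{Lemma}\label{lem:theta}
If $\gamma,\delta$ are compositions and $l=l(\delta)$, then $\s_\gamma\s_\delta=\Theta\big(\kappa_{\bar\delta}\,\kappa_{(0^l,\bar\gamma)}\big)$.
\end{Lemma}
\begin{proof}
The left side of \eqref{eq:cauchy} equals $\sum_{g\in\NN^N}x^{\bar g}\fh_g$. As the atoms form a basis, each $\kappa_v$ with $v\in\NN^N$ is a linear combination of the $\fh_g$ with $g\in\NN^N$. Applying $\Theta$ to \eqref{eq:cauchy} and using \eqref{eq:duality} gives $\Theta(\fh_g)=\h_{g_N}\cdots\h_{g_1}$.

By (K1), the operator $\pi_1\pi_2\cdots\pi_N$ sends $\kappa_v$ to $\kappa_{(0,v)}$ and $\fh_g$ to $\fh_{(0,g)}$ for $v,g\in\NN^N$. So if $\kappa_{\bar\gamma}=\sum b_{g'}\fh_{g'}$, then $\kappa_{(0^l,\bar\gamma)}=\sum b_{g'}\fh_{(0^l,g')}$. Finally, for $g\in\NN^l$ we have $\fh_g\fh_{(0^l,g')}=\fh_{(g,g')}$, and $\Theta$ sends this to $\Theta(\fh_{g'})\Theta(\fh_g)$. The claim follows by bilinearity.
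\end{proof}

\begin{Proposition}\label{prop:move}
Let $a,b\ge0$, $m\ge1$, $k=a+b$ and $\eta=(1^a,m,1^b)$.
\begin{enumerate}
\item The expansion of $\s_\eta\s_\alpha$ is obtained from that of $\s_{(1^k,m)}\s_\alpha$ as follows. Each index $(1^i,M,\gamma)$ with $M\ge2$ and $l(\gamma)=l(\alpha)$ is replaced by $(1^{\min(a,i)},M,1^{i-\min(a,i)},\gamma)$, and all other indices are kept.
\item The expansion of $\s_\alpha\s_\eta$ is obtained from that of $\s_\alpha\s_{(1^k,m)}$ as follows. In each index, for $i=1,\ldots,b$ in turn, the $i$-th and $(i+1)$-st parts from the end are put in weakly decreasing order.
\end{enumerate}
\end{Proposition}
\begin{proof}
For (1), let $l=l(\alpha)$, $P=\kappa_{\bar\alpha}\kappa_{(0^l,m,1^k)}$ and $\pi=\pi_{l+b}\cdots\pi_{l+1}$. Since $\kappa_{\bar\alpha}$ involves only $y_1,\ldots,y_l$, (K1) gives $\pi P=\kappa_{\bar\alpha}\kappa_{(0^l,\bar\eta)}$. By Lemma \ref{lem:theta}, the two products to be compared are $\Theta(P)$ and $\Theta(\pi P)$.

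By Lemma \ref{lem:span} and (K1), $P$ is divisible by $y_1\cdots y_l$, is symmetric in $y_{l+2},\ldots,y_{l+k+1}$, and has degree at most $1$ in each of these $k$ variables. By the same two results, every key $\kappa_v$ occurring in $P$ has
\[
v=(\bar\gamma,M,0^{k-i},1^i)
\]
for some composition $\gamma$ of length $l$ and some $M\ge0$. If $M\le1$, then $\pi$ only permutes zeros and ones in the last $k+1$ positions, and $\Theta(\pi\kappa_v)=\Theta(\kappa_v)$. If $M\ge2$, then $\pi$ moves $M$ by $b$ places to the right, after which exactly $\min(a,i)$ ones follow it. This proves (1).

For (2), let $P=\kappa_{(m,1^k)}\kappa_{(0^{k+1},\bar\alpha)}$ and $\pi=\pi_b\cdots\pi_1$. The second factor of $P$ is symmetric in $y_1,\ldots,y_{k+1}$, so the two products are again $\Theta(P)$ and $\Theta(\pi P)$. Since $y_1\cdots y_{k+1}$ divides $P$, every key $\kappa_v$ occurring in $P$ has $v_1,\ldots,v_{k+1}\geq1$. These entries are therefore the last $k+1$ parts of $\bar v^+$, read backwards, and (K1) finishes the proof.
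\end{proof}

\section{The left Murnaghan-Nakayama rule}\label{sec:left}
Let $l(\alpha)\le l(\beta)$, and pad $\alpha$ with initial zeros to the length of $\beta$. If $\alpha_i\le\beta_i$ for all $i$, put $\beta\sk\alpha=\{(i,j):\alpha_i<j\le\beta_i\}$. Let $C_j$ be the set of rows in which $\beta\sk\alpha$ meets column $j$, and let $c_j=|C_j|$. The \emph{support} is the set of $j$ with $c_j>0$. We call the rows $1,\ldots,c_1$, which make up $C_1$, the \emph{new} rows.

\begin{Definition}
Fix $0\le a\le\infty$. For $j$ in the support, the \emph{head} $f_j$ is the topmost row of $C_j$ if $j\ge2$, and is row $\min(a+1,c_1)$ if $j=1$. We call $\beta\sk\alpha$ a \emph{broken $a$-strip} if
\begin{enumerate}
\item[(S1)] $C_j\cap C_{j+1}\subseteq\{f_j\}$ for every $j$ in the support, and
\item[(S2)] whenever $\alpha_i=j\ge1$ and $C_{j+1}$ contains a row below row $i$, it also contains row $i$.
\end{enumerate}
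A \emph{break} is a column $j$ in the support such that every row of $C_{j+1}$ lies strictly above every row of $C_j$. (This holds if $C_{j+1}$ is empty.) We write $cc(\beta\sk\alpha)$ for the number of breaks, and $ht(\beta\sk\alpha)$ for the number of occupied rows minus $cc(\beta\sk\alpha)$.
\end{Definition}

\begin{Example}
The shaded shape below is $(1,2,1,2,1,4)\sk(2,1,3)$.
\[
\ytableausetup{boxsize=0.9em}
\begin{ytableau}
*(gray!50)\\ *(gray!50)&*(gray!50)\\ *(gray!50)\\ *(white)&*(white)\\ *(white)\\ *(white)&*(white)&*(white)&*(gray!50)
\end{ytableau}
\]
It is a broken $a$-strip for $a=1$ only. Its breaks are $2$ and $4$, so $cc=2$ and $ht=2$.
\end{Example}

\begin{Lemma}\label{lem:lefthook}
Let $|\beta|=|\alpha|+n$ and $0\le k\le n-1$. The coefficient of $\s_\beta$ in $\s_{\eta(a,k)}\s_\alpha$ is
\[
\binom{cc(\beta\sk\alpha)-1}{k-ht(\beta\sk\alpha)}
\]
if $\beta\sk\alpha$ is a broken $a$-strip, and is $0$ otherwise.
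\end{Lemma}
\begin{proof}
Suppose first that $a=\infty$, and use \eqref{eq:peak}. A word can take $\alpha$ to $\beta$ only if $\beta\sk\alpha$ is defined and the content of the word is $(c_j)$. A word with this content is determined by $L=\{j_1,\ldots,j_{n-k}\}$, which may be any $(n-k)$-subset of the support containing its maximum $p$.

If $j\in L$, then exactly one letter $j$ precedes all the letters $j+1$, and the other letters $j$ follow them all. If $j\notin L$, then every $j$ follows every $j+1$. Only $\ft_j$ creates rows of length $j$, and only $\ft_{j+1}$ lengthens them. Hence the operators $\ft_{j+1}$ work from the top down through a fixed set of rows. This set consists of $A_j=\{i:\alpha_i=j\}$ together with, if $j\in L$, the row on which the first $\ft_j$ acted. In particular, each column $j\geq2$ is filled from the top down, while the first column is filled from the bottom up. So the first $\ft_j$ acts on the head of column $j$. By induction along the word, it takes $\alpha$ to $\beta$ if and only if, for all $j\ge1$,
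\begin{equation}\label{eq:pool}
C_{j+1}\text{ consists of the topmost }c_{j+1}\text{ rows of }
\begin{cases}A_j\cup\{f_j\}&\text{if }j\in L,\\A_j&\text{if }j\notin L.\end{cases}
\end{equation}

Condition \eqref{eq:pool} implies (S1) and (S2). Conversely, assume (S1) and (S2). Then \eqref{eq:pool} holds for $j$ outside the support, and for $j$ in the support exactly one of the following occurs.
\begin{itemize}
\item We have $f_j\in C_{j+1}$. Then \eqref{eq:pool} holds if and only if $j\in L$.
\item We have $f_j\notin C_{j+1}$, and $C_{j+1}$ has a row below $f_j$. Then \eqref{eq:pool} holds if and only if $j\notin L$.
\item Every row of $C_{j+1}$ is above $f_j$. Then \eqref{eq:pool} holds in either case.
\end{itemize}
The third case says that $j$ is a break; for $j=1$, both statements mean that $C_2$ is empty. Let $R$ be the number of occupied rows. By (S1), the first case occurs for exactly $n-R$ columns. The valid sets $L$ consist of these columns, the break $p$, and any set $X$ of the other $cc-1$ breaks. Then
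\[
k=n-|L|=R-1-|X|=ht+(cc-1-|X|),
\]
which proves the formula for $a=\infty$. Note also that $k\ge c_1-1$ for each valid $L$, because $L$ uses at most one letter $1$.

For general $a$, apply Proposition \ref{prop:move}(1) with $\min(a,k)$ in place of $a$. A broken $\infty$-strip has at most one new row of length at least $2$, namely row $c_1$. Since $k\ge c_1-1$, the proposition moves this row to position $\min(a+1,c_1)$. The moved row is the only new row in any $C_j$ with $j\ge2$, and it stays above all the rows of $\alpha$. Thus the move is a bijection from broken $\infty$-strips to broken $a$-strips that preserves the breaks and the number of occupied rows.
\end{proof}

Multiplying by $(-q)^k$ and summing over $k$ gives the left rule.

\begin{Theorem}\label{thm:left}
For every composition $\alpha$, every $n\ge1$ and every $0\le a\le\infty$,
\[
\Psi_{n,a}(q)\cdot\s_\alpha=\sum_\beta(-q)^{ht(\beta\sk\alpha)}(1-q)^{cc(\beta\sk\alpha)-1}\,\s_\beta,
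\]
where $\beta\sk\alpha$ runs over the broken $a$-strips with $n$ boxes.
\end{Theorem}

At $q=1$ only the strips with a single break survive. For $a=\infty$ these are Tewari's nc border strips with no north-east pair of consecutive columns, and we recover the main theorem of \cite{T1}.

\begin{Example}
For $a\geq1$, and omitting commas from subscripts,
\[
\Psi_{3,a}(q)\,\s_2=\s_5+\s_{32}-q\,\s_{23}+(1-q)\s_{14}-q\,\s_{122}-q(1-q)\s_{113}+q^2\s_{1112}.
\]
For $a=0$, the term $\s_{122}$ is replaced by $\s_{212}$.
\end{Example}

\section{The right Murnaghan-Nakayama rule}\label{sec:right}
The operators $\fu_j$ shorten and delete rows of $\alpha$, so the terms of a right product need not contain $\alpha$ row by row. We will describe each term as a prefix, which is what remains of $\alpha$, followed by a tail of appended parts.

\subsection{Packed compositions}
\begin{Definition}
Let $w$ be a weak composition with $l(w)=l(\alpha)$ and $w_i\le\alpha_i$ for all $i$. A \emph{violation} is a pair $i<i'$ with $w_i<w_{i'}\le\alpha_i$. If there is none, we say that $w$, and also the composition $w^+$, is \emph{packed} in $\alpha$.
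\end{Definition}

\begin{Lemma}\label{lem:packed}
A composition packed in $\alpha$ is determined by its multiset of parts. It is found by placing the parts, from largest to smallest, each in the topmost unused row of $\alpha$ that is long enough, and then reading them from top to bottom. Every prefix of a packed composition is packed.
\end{Lemma}
\begin{proof}
Let $w$ be packed, with largest entry $M>0$. The topmost entry $M$ lies in the topmost row with $\alpha_i\ge M$, since otherwise there is a violation. Delete this row and use induction. For the last claim, replacing the last nonzero entry of $w$ by $0$ creates no violation.
\end{proof}

\begin{Example}
Placing the parts $3,2,2$ in $\alpha=(2,4,1,3)$ gives $w=(2,3,0,2)$. So $(2,3,2)$ is packed in $\alpha$, and $(3,2,2)$ is not.
\end{Example}

\begin{Lemma}\label{lem:remove}
Apply a sequence of operators $\fd_j$ to $\alpha$, retaining empty rows. Suppose that every $\fd_{j-1}$ that is followed at some later time by a $\fd_j$ is immediately preceded by a $\fd_j$. Then the result is either $0$ or packed in $\alpha$.
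\end{Lemma}
\begin{proof}
We use induction, starting from $\alpha$, which is packed in itself. Let the current weak composition $w$ be packed, and let the next operator $\fd_j$ shorten row $i$. A new violation must involve row $i$.

Suppose that $i<i'$ and $j-1<w_{i'}\le\alpha_i$. As $i$ is the bottommost row of length $j$, we have $w_{i'}>j=w_i$. So $w$ already had a violation.

Suppose that $i'<i$ and $w_{i'}<j-1\le\alpha_{i'}$. Then an earlier $\fd_{j-1}$ acted on row $i'$. By hypothesis, it came immediately after a $\fd_j$, which acted on some row $i''$. That operator left row $i''$ with length $j-1$, so $i''\le i'$. Hence $i''<i$ and $w_{i''}<j=w_i\le\alpha_{i''}$, and again $w$ had a violation.
\end{proof}

\subsection{Tails}
Let $\widetilde\alpha\subseteq\widetilde\beta$ and $|\beta|=|\alpha|+n$ with $n\geq1$. Let $c_j$ be the number of boxes in column $j$ of the ordinary skew shape $\widetilde\beta/\widetilde\alpha$. As before, the support is $\{j:c_j>0\}$, and $p$ is its maximum. Observe that
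\begin{equation}\label{eq:mult}
\mult_j(\beta)=\mult_j(\alpha)+c_j-c_{j+1}\qquad(j\ge1).
\end{equation}
We write $[j\in S]$ for $1$ if $j\in S$ and for $0$ otherwise.

\begin{Definition}
A suffix $\theta$ of $\beta$ with $k+1$ parts is an \emph{$a$-tail} if the following hold.
\begin{enumerate}
\item[(T1)] There is a subset $S$ of the support, with $p\notin S$, such that $\mult_j(\theta)=c_j-[j\in S]$ for all $j$.
\item[(T2)] Let the \emph{pivot} $m$ be the least element of the support that exceeds every element of $S$. Then $\theta$ is obtained from $\widetilde\theta$ by moving the last part equal to $m$ to the right, by as few places as possible, so that at least $\min(a,k)$ parts precede it.
\end{enumerate}
Let $V_a(\alpha,\beta)$ be the set of $k\geq0$ such that $\beta=(\gamma,\theta)$, where $\theta$ is an $a$-tail with $k+1$ parts and $\gamma$ is packed in $\alpha$. If $\widetilde\alpha\not\subseteq\widetilde\beta$, this set is empty.
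\end{Definition}

For $a=\infty$, condition (T2) says that $\theta$ ends in its pivot and is otherwise weakly decreasing. For $a=0$, it says that $\theta$ is weakly decreasing.

\begin{Example}
Let $\alpha=(2,1)$ and $\beta=(2,1,3)$, so that $c_1=c_2=c_3=1$. The suffixes $(3)$ and $(1,3)$ are $\infty$-tails, both with pivot $3$. The suffix $(2,1,3)$ is not, because its pivot is $1$. Since $(2,1)$ and $(2)$ are packed in $\alpha$, we get $V_\infty(\alpha,\beta)=\{0,1\}$.
\end{Example}

\begin{Lemma}\label{lem:righthook}
Let $|\beta|=|\alpha|+n$ and $0\le k\le n-1$. The coefficient of $\s_\beta$ in $\s_\alpha\s_{\eta(a,k)}$ is $1$ if $k\in V_a(\alpha,\beta)$, and is $0$ otherwise.
\end{Lemma}
\begin{proof}
Consider a word $j_1\ge\cdots\ge j_{k+1}<\cdots<j_n$ from \eqref{eq:valley}, with content $(c_j)$ and largest letter $p$. For $x\ge k+2$, let $g_x$ be the largest element of the support that is less than $j_x$, and put $S=\{g_{k+2},\ldots,g_n\}$. The word is determined by its content and $S$, and $S$ may be any $(n-k-1)$-subset of the support that avoids $p$. The last letter $j_n$ is the least element of the support exceeding every element of $S$.

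We first decide when the word acts nontrivially. On multisets of parts, $\fu_1$ adds a part $1$, and $\fu_{j+1}$ replaces a part $j$ by $j+1$ or returns $0$ if there is no part $j$. Suppose that $c_{j+1}>0$. If $j\notin S$, then every letter $j+1$ precedes every letter $j$. If $j\in S$, then $c_j>0$, one letter $j+1$ follows all the letters $j$, and the other letters $j+1$ precede them all. So the result is nonzero if and only if
\begin{equation}\label{eq:nonzero}
c_{j+1}\le\mult_j(\alpha)+[j\in S]\quad\text{for all }j\ge1.
\end{equation}
In that case the result $\beta$ has $c_j$ boxes in column $j$ of $\widetilde\beta/\widetilde\alpha$.

Next we compute the result, assuming \eqref{eq:nonzero}. The first $k+1$ letters are weakly decreasing, so none of them disturbs a part appended earlier. They produce $(\gamma,j_1,\ldots,j_{k+1})$, where $\gamma$ is obtained from $\alpha$ by the runs of operators
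\begin{equation}\label{eq:run1}
\fd_{j_x-1},\ldots,\fd_1\qquad(x=1,\ldots,k+1).
\end{equation}
Now let $x\ge k+2$. Inductively, the current composition is $(\gamma,\tau,j_{x-1})$, where $\tau$ is weakly decreasing with $k$ parts, all in the support, and the parts of $\tau$ exceeding $j_{x-1}$ are those of $(j_1,\ldots,j_k)$. The operator $\fu_{j_x}$ begins with the run
\begin{equation}\label{eq:run2}
\fd_{j_x-1},\ldots,\fd_{g_x+1}.
\end{equation}
These indices lie outside the support, so this run acts on $\gamma$. If $g_x>j_{x-1}$, then $g_x$ is a part of $\tau$. The operators $\fd_{g_x},\ldots,\fd_{j_{x-1}+1}$ then act inside $\tau$, keep it weakly decreasing, and change its multiset of parts by replacing one $g_x$ with $j_{x-1}$. Whether or not $g_x>j_{x-1}$, the operators $\fd_{j_{x-1}},\ldots,\fd_1$ next erase the last part, and $j_x$ is appended. So the inductive description persists, and the multiset of the last $k+1$ parts loses $g_x$ and gains $j_x$. At the end we obtain $(\gamma,\tau,j_n)$, where $(\tau,j_n)$ has $c_j-[j\in S]$ parts equal to $j$. Thus $(\tau,j_n)$ is an $\infty$-tail.

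The final $\gamma$ comes from $\alpha$ by the runs \eqref{eq:run1} followed by the runs \eqref{eq:run2}. If an operator $\fd_{j-1}$ in this sequence is not immediately preceded by $\fd_j$, then it begins a run, so $j=j_x$ for the corresponding $x$. No $\fd_{j_x}$ occurs later, because the later runs \eqref{eq:run1} have smaller indices and the runs \eqref{eq:run2} avoid the support. By Lemma \ref{lem:remove}, $\gamma$ is packed in $\alpha$.

To pass to general $a$, apply Proposition \ref{prop:move}(2) with $b=k-\min(a,k)$. It leaves $\gamma$ alone and moves the pivot $j_n$ to the left past smaller parts, by at most $b$ places. This turns $(\tau,j_n)$ into the $a$-tail with the same parts. Hence every term $\s_\beta$ of $\s_\alpha\s_{\eta(a,k)}$ has $k\in V_a(\alpha,\beta)$.

Conversely, let $k\in V_a(\alpha,\beta)$, with $\beta=(\gamma,\theta)$. Then $\widetilde\beta$ determines the content and $\theta$ determines $S$, so there is exactly one candidate word. We have $\mult_j(\beta)\ge\mult_j(\theta)=c_j-[j\in S]$, which by \eqref{eq:mult} is \eqref{eq:nonzero}. So this word contributes a term. That term has the same parts as $\beta$, the tail $\theta$, and a packed prefix. By Lemma \ref{lem:packed} it is $\s_\beta$.
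\end{proof}

\begin{Lemma}\label{lem:interval}
The set $V_a(\alpha,\beta)$ consists of consecutive integers. It has at most one element unless $a\ge1$, $c_p=1$ and the last part of $\beta$ is $p$.
\end{Lemma}
\begin{proof}
Let $k<k'$ belong to $V_a(\alpha,\beta)$, with tails $\theta,\theta'$ and associated sets $S,S'$. Both tails have exactly $c_p$ parts equal to $p$, and $\theta$ is a proper suffix of $\theta'$. So $\theta'$ does not begin with $p$. By (T2), this forces $c_p=1$ and the pivot of $\theta'$ to be $p$. Moreover, $p$ is then preceded in $\theta'$ by exactly $\min(a,k')$ parts.

Every suffix $\theta''$ lying between $\theta$ and $\theta'$, including $\theta$ itself, satisfies (T1) with a set $S''$ such that $S'\subseteq S''\subseteq S$. Its pivot is therefore $p$ as well. In particular, $p$ is preceded in $\theta$ by exactly $\min(a,k)$ parts. Counting the parts of $\beta$ that follow this $p$ gives
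\[
k-\min(a,k)=k'-\min(a,k').
\]
Hence $k'\le a$, and $p$ is the last part of $\beta$. The other parts of $\theta'$ are weakly decreasing, so each $\theta''$ satisfies (T2). The prefix complementary to $\theta''$ is a prefix of the one complementary to $\theta$, so it is packed by Lemma \ref{lem:packed}.
\end{proof}

Lemmas \ref{lem:righthook} and \ref{lem:interval} together give the right rule.

\begin{Theorem}\label{thm:right}
For every composition $\alpha$, every $n\ge1$ and every $0\le a\le\infty$,
\[
\s_\alpha\cdot\Psi_{n,a}(q)=\sum_\beta(-q)^{k_0}\big(1-q+\cdots+(-q)^{r-1}\big)\,\s_\beta,
\]
where $\beta$ runs over the compositions of $|\alpha|+n$ with $V_a(\alpha,\beta)\ne\varnothing$, and $k_0$ and $r$ are the minimum and the cardinality of $V_a(\alpha,\beta)$. In particular,
\[
\s_\alpha\cdot\Psi_n=\sum_{\substack{|\beta|=|\alpha|+n\\ |V_\infty(\alpha,\beta)|\ \mathrm{odd}}}(-1)^{\min V_\infty(\alpha,\beta)}\,\s_\beta .
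\]
\end{Theorem}

\begin{Example}
The theorem gives
\begin{align*}
\s_{21}\,\Psi_{3,\infty}(q)={}&\s_{15}+(1-q)(\s_{24}+\s_{114}+\s_{213})\\
&-q\,(\s_{33}+\s_{132}+\s_{222}+\s_{1113}+\s_{2112})\\
&+q^2(\s_{321}+\s_{1311}+\s_{2211}+\s_{21111}).
\end{align*}
Ten terms remain at $q=1$. Six of them cancel in pairs in the commutative image, leaving $s_{21}p_3=s_{51}-s_{33}-s_{222}+s_{21111}$. The terms $\s_{1311}$ and $\s_{1113}$ have support $\{1,3\}$, which is not an interval. The parameter $r$ is unbounded: for $\alpha=(n-1,\ldots,2,1)$ and $\beta=(n-1,\ldots,2,1,n)$ with $n\geq2$, we have $V_\infty(\alpha,\beta)=\{0,\ldots,n-2\}$.
\end{Example}

\section{A converse and further consequences}\label{sec:cons}
\subsection{Elements with a border strip rule}
Say that $F\in\NSym$, homogeneous of degree $n$, has a \emph{border strip rule} if
\begin{enumerate}
\item $F$ is a linear combination of the $\s_\eta$ with $\eta$ a hook, and
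\item for each $\alpha$ and each $\s_\beta$ occurring in $F\s_\alpha$, the shape $\widetilde\beta/\widetilde\alpha$ occupies consecutive columns.
\end{enumerate}
These are minimal requirements. The first says only that the terms of $F\s_\varnothing$ rearrange to border strips, and no condition is placed on the coefficients.

\begin{Theorem}\label{thm:converse}
For $n\ge2$, the elements $\Psi_{n,a}(1)$ with $0\le a\le n-2$ form a basis of the space of degree $n$ elements with a border strip rule.
\end{Theorem}
\begin{proof}
A strip with a single break occupies consecutive columns, so these elements lie in the space by Theorem \ref{thm:left}. The hooks of size $n$ with $n-1$ parts are the $\eta(a,n-2)$ with $0\le a\le n-2$, and $\Psi_{n,a}(1)$ involves only the one with the same $a$. So the elements are linearly independent. It remains to show that $F=0$ whenever $F$ has a border strip rule and involves no hook with $n-1$ parts.

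Let $\zeta$ be a hook of size $n-1$ with $k+1$ parts, and put $\alpha=(n)$ and $\beta=(\zeta,n+1)$. The shape $\beta\sk\alpha$ meets columns $1$ and $n+1$ but misses column $n$. So $\s_\beta$ does not occur in $F\s_\alpha$. This shape has $cc=2$ and $ht=k$. By Lemma \ref{lem:lefthook}, $\s_\beta$ can occur in $\s_\eta\s_\alpha$ only for hooks $\eta$ with $k+1$ or $k+2$ parts.

For $\zeta=(1^{n-1})$, the hook $(1^n)$ contributes with coefficient $1$, so it does not occur in $F$. For $\zeta=(1^a,n-1-k,1^{k-a})$ with $0\le a\le k\le n-3$, the only contributing hook with $k+1$ parts is $\eta(a,k)$, again with coefficient $1$. Descending induction on $k$ now shows that every coefficient of $F$ vanishes.
\end{proof}

\begin{Corollary}
The power sum of the second kind $\Phi_n$ has a border strip rule if and only if $n\le4$. For $2\le n\le4$ it is the average of $\Psi_{n,0}(1),\ldots,\Psi_{n,n-2}(1)$.
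\end{Corollary}
\begin{proof}
By \cite{BLvW}, the coefficient of $\s_\beta$ in $\rib_\gamma$ counts the words with $\ft_{j_n}\cdots\ft_{j_1}(\varnothing)=\beta$ for which $\{n-x:j_x\ge j_{x+1}\}$ is the set of proper partial sums of $\gamma$. For $n\le4$ this gives $\rib_\gamma=\s_\gamma$, except that $\rib_{22}=\s_{22}+\s_{13}$ and $\rib_{121}=\s_{121}+\s_{22}$. The second claim follows by substitution, and $\Phi_1=\Psi_1$.

Let $n\ge5$ and $\beta=(n-2,2)$. One word producing $\beta$ is $1,2,1,2,3,\ldots,n-2$, which has one weak descent. The others are obtained from $1,1,2,3,\ldots,n-2$ by inserting a second $2$ anywhere after the first. There are $n-3$ of these, each with two weak descents. So the coefficient of $\s_\beta$ in $\Phi_n$ is
\[
(n-3)\binom{n-1}{2}^{-1}-\frac1{n-1}=\frac{n-4}{(n-1)(n-2)}\neq0,
\]
and $\beta$ is not a hook.
\end{proof}

\subsection{Young noncommutative Schur functions}
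Let $\rho$ be the anti-automorphism of $\NSym$ that fixes each $\h_n$. The Young noncommutative Schur functions of \cite{LMvW} are $\hat\s_\alpha=\rho(\s_{\bar\alpha})$. Since $\rho(\rib_\gamma)=\rib_{\bar\gamma}$, the map $\rho$ exchanges $\Psi_{n,0}(q)$ and $\Psi_{n,\infty}(q)$. The case $a=0$ of our two rules therefore yields the following.

\begin{Corollary}
We have
\[
\hat\s_\alpha\Psi_n=\sum_\beta(-1)^{ht(\bar\beta\sk\bar\alpha)}\hat\s_\beta,\qquad
\Psi_n\hat\s_\alpha=\sum_{k=0}^{n-1}(-1)^k\sum_{\substack{|\beta|=|\alpha|+n\\V_0(\bar\alpha,\bar\beta)=\{k\}}}\hat\s_\beta ,
\]
where in the first sum $\bar\beta\sk\bar\alpha$ is a broken $0$-strip with $n$ boxes and a single break.
\end{Corollary}

\subsection{Skew rules}
Following \cite{TvW}, define $\s_{\alpha/\gamma}$ by $\Delta\s_\alpha=\sum_\gamma\s_{\alpha/\gamma}\otimes\s_\gamma$, where $\Delta\h_n=\sum_i\h_i\otimes\h_{n-i}$. Fix $a\in\{0,\infty\}$ and put
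\[
G=1+(1-q)\sum_{n\ge1}\Psi_{n,a}(q).
\]
Let $g_{\beta\alpha}(q)$ be the coefficient of $\s_\beta$ in $G\s_\alpha$. By Theorem \ref{thm:left}, it is $(-q)^{ht}(1-q)^{cc}$ if $\beta\sk\alpha$ is a possibly empty broken $a$-strip, and is $0$ otherwise. The passage to skew shapes is the Hopf algebraic argument of \cite{LLS,JL}; only the input is new.

\begin{Corollary}
For $n\ge1$ and $a\in\{0,\infty\}$,
\[
(1-q)\,\Psi_{n,a}(q)\,\s_{\alpha/\gamma}=\sum_{|\beta|-|\alpha|+|\gamma|-|\delta|=n}g_{\beta\alpha}(q)\,q^{|\gamma|-|\delta|}\,g_{\gamma\delta}(q^{-1})\,\s_{\beta/\delta}.
\]
The same formula expands $(1-q)\,\s_{\alpha/\gamma}\Psi_{n,a}(q)$ if $g_{\beta\alpha}(q)$ is taken to be the coefficient of $\s_\beta$ in $\s_\alpha G$, given by Theorem \ref{thm:right}.
\end{Corollary}
\begin{proof}
The series $H(z)=\sum\h_nz^n$ and $E(z)=\sum\e_nz^n$ are grouplike, and $E(-z)=H(z)^{-1}$. By \eqref{eq:eh}, $G=E(-q)H(1)$ for $a=\infty$ and $G=H(1)E(-q)$ for $a=0$. So $G$ is grouplike, and $G^{-1}$ is obtained from $G$ by replacing $q$ with $q^{-1}$ and multiplying the part of degree $d$ by $q^d$. Now take the coefficient of $\s_\gamma$ in the second tensor factor of
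\[
(G\otimes1)\,\Delta\s_\alpha=(1\otimes G^{-1})\,\Delta(G\s_\alpha),
\]
and compare degrees. For the right product, use $\Delta\s_\alpha\,(G\otimes1)=\Delta(\s_\alpha G)\,(1\otimes G^{-1})$.
\end{proof}

This is a noncommutative counterpart of Konvalinka's skew quantum rule \cite{Kon}. For $a=\infty$, dividing the left version by $1-q$ and letting $q\to1$ gives the skew form of Tewari's rule, which is treated in \cite{JL}.

\end{document}
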